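\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\CA}{\mathcal C_{\mathrm A}}
\newcommand{\CV}{\mathcal C_{\mathrm V}}
\newcommand{\V}{\mathcal V}
\newcommand{\lct}{\ell_{\mathrm{ct}}}
\newcommand{\Sf}{S_{\mathrm{foc}}}
\newcommand{\Se}{S_{\mathrm{end}}}
\newcommand{\Ae}{A_{\mathrm{end}}}
\newcommand{\Vb}{V_{\mathrm{bub}}}

\begin{document}

\title{An Inequality between Action and Volume Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volume and action proposals for holographic complexity (CV and CA) assign complexities of formation of opposite sign to the AdS soliton. We show that this is an instance of a general inequality. For asymptotically AdS$_{d+1}$ spacetimes with a flat toroidal boundary which obey an energy condition, we prove $\Delta\CA+\kappa_d\,\Delta\CV\geq \Se/\pi$, with an explicit $\kappa_d>0$. No symmetry or stationarity is assumed. The term $\Se$ comes from the interior joints of the Wheeler-de Witt patch, and is absent when $\Delta\CA$ does not depend on the counterterm scale. We give a vacuum solution saturating the inequality in every dimension. For homogeneous bubbles with arbitrary time dependence, we write $\Delta\CA$ exactly as a sum of positive terms, and show that $\Delta\CV$ is negative whenever the energy is not positive. The action of the soliton, previously found numerically, follows in closed form.
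\end{abstract}

\clearpage

\section{Introduction}

Holography suggests that the size of a region of spacetime measures how hard it is to prepare the dual quantum state. The first quantitative version of this idea was the CV conjecture \cite{Susskind,Stanford}, which equates complexity with the volume of a maximal slice. The CA conjecture \cite{Brown1,Brown2} uses the action of the Wheeler-de Witt patch instead, with the null boundary terms of \cite{Lehner}. Both quantities diverge. A finite comparison is obtained by subtracting their values in pure AdS, which defines the complexity of formation $\Delta\mathcal C$ \cite{Chapman}.

For large black holes the two proposals behave similarly. Reynolds and Ross \cite{RR} found that they disagree for the AdS soliton \cite{HM}, the ground state on a torus with an antiperiodic cycle. There $\Delta\CV$ is negative, while a numerical integration gave a positive $\Delta\CA$. Fu et al.\ \cite{Fu} then showed that for time-symmetric vacuum solutions in three bulk dimensions both quantities are proportional to the Euler number of the slice, with coefficients of opposite sign. Yang and Frey \cite{YF} found opposite signs for magnetized solitons in four and five bulk dimensions, again evaluating the action numerically. Both \cite{RR} and \cite{Fu} attribute the effect to the negative bulk Lagrangian: removing spacetime raises the action.

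This evidence comes from explicit solutions which are static or locally AdS. General bounds on $\Delta\CV$ were obtained by Engelhardt and Folkestad \cite{EF}, whose positivity theorems do not cover the soliton. The bounds on the action in \cite{Yang,Liu} concern late-time growth in stationary black holes. We know of no earlier bound relating the two complexities of formation in a general spacetime.

In this paper we prove such a bound. For a $d$-dimensional boundary theory on a flat torus, under the assumptions listed in section \ref{review},
\begin{equation}\label{main}
\Delta\CA+\kappa_d\,\Delta\CV\;\geq\;\frac{\Se}{\pi},\qquad
\kappa_d=\frac12\int_0^{\pi/2}\cos^{d-2}\tau\,d\tau=\frac{\sqrt\pi\,\Gamma(\frac{d-1}2)}{4\,\Gamma(\frac d2)} .
\end{equation}
The bulk may be time-dependent and inhomogeneous, and may have any topology. The term $\Se$ is an explicit integral over the joints where the null boundaries of the patch end, and it contains all the dependence of $\Delta\CA$ on the arbitrary counterterm scale. When the null boundaries close off on caustics, as in the soliton, it vanishes. Any such state which CV regards as simpler than pure AdS is then more complex according to CA, by at least $\kappa_d|\Delta\CV|$. The coefficient is optimal in the class of spacetimes we allow. For $d=2$, the results of \cite{Fu} saturate \eqref{main}.

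We can say more for bubble spacetimes which are homogeneous along the torus. Whatever their time dependence, $\Delta\CA$ is a positive multiple of the worldvolume of the bubble plus a non-negative focusing term. If the energy is not positive, $\Delta\CV$ is negative. So the disagreement found in \cite{RR} persists in excited states far from the soliton. The same calculation gives the coefficient $I_0$ of \cite{RR} in closed form, and proves the positivity observed in \cite{YF}.

In section \ref{review}, we recall the two proposals and state our assumptions. In section \ref{volume}, we bound the volume of the Wheeler-de Witt patch. In section \ref{action}, we treat the boundary terms and obtain \eqref{main}. Section \ref{bubbles} deals with homogeneous bubbles, including the solitons and the solutions which saturate the bound. Section \ref{disc} discusses the results. An estimate on geodesics near the boundary is proved in the appendix.

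\section{Review of the volume and action proposals}
\label{review}

We take $d\geq2$ and set $16\pi G_{\mathrm N}=\hbar=\ell=1$, where $\ell$ is the AdS radius. Let $B$ be a smooth acausal maximal slice, and let $z$ be a Fefferman-Graham coordinate. Removing the region $z<\epsilon$ leaves a slice $B_\epsilon$, which we take to be compact, with volume $V$ and boundary $\Sigma$. The Wheeler-de Witt patch $W$ is the domain of dependence of $B_\epsilon$. In the normalization of \cite{RR},
\begin{equation}\label{norm}
\CV=\frac{8(d-1)}{\pi}V,\qquad \CA=\frac S\pi ,
\end{equation}
where $S$ is the action of $W$.

The future and past null boundaries $F$ and $P$ of the patch are generated by the ingoing null geodesics normal to $\Sigma$. On both we use an affine parameter $\lambda$ increasing away from $\Sigma$, with tangent $k$. We write $dS$ for the area element of a cross-section and $\theta=-\partial_\lambda\ln dS$ for the convergence. A generator can end at a caustic, where $dS$ vanishes, or at a crease, where two smooth sheets with tangents $k_1,k_2$ cross. It can also run into a singularity, which we cut off by a spacelike cap. A cap has unit normal $n$ pointing out of the region, and we set $K=-\nabla\cdot n$. The action of \cite{Lehner}, including the counterterm which makes it independent of the parametrization, is
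\begin{align}\label{S}
S={}&\int_W\mathcal L+2\int_{F\cup P}\theta\ln(\lct\theta)\,dS\,d\lambda-2\int_\Sigma\ln\Big|\frac{k_F\cdot k_P}{2}\Big|\,dS\nonumber\\
&+2\int_{\text{creases}}\ln\Big|\frac{k_1\cdot k_2}{2}\Big|\,dS+2\int_{\text{caps}}K+2\int_{\partial(\text{caps})}\ln|k\cdot n|\,dS .
\end{align}
As usual, caustics and corners of higher codimension carry no action. The first line with $\lct=1$ is the action used in \cite{RR}.

The reference geometry is Poincar\'e AdS on a torus of coordinate volume $\V$. There $\Sigma$ has area $A_0=\V\epsilon^{1-d}$, the patch is $|t|\leq z-\epsilon$, and \cite{RR}
\begin{equation}\label{ads}
V_0=\frac{A_0}{d-1},\qquad \mathrm{Vol}(W_0)=\frac{2A_0}{d(d-1)},\qquad S_0=4A_0\ln\big((d-1)\lct\big).
\end{equation}
The symbol $\Delta$ denotes the difference from these values. If there are several asymptotic regions, we subtract one copy for each. We make three assumptions.

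\medskip\noindent\emph{(a) Energy condition.} There is a smooth function $w$ with $0\leq w\leq1$ such that, on shell,
\begin{equation}\label{ec}
R_{\mu\nu}v^\mu v^\nu\geq d\,w\quad\text{for all unit timelike }v,\qquad \mathcal L\geq-2d\,w .
\end{equation}
By continuity, $R_{kk}\equiv R_{\mu\nu}k^\mu k^\nu\geq0$ for null $k$. Pure Einstein gravity satisfies \eqref{ec} with $w=1$. More generally, for any number of scalars with $\mathcal L=R-\frac12(\partial\phi)^2-U(\phi)$, the equations of motion give
\begin{equation}\label{scalars}
R_{\mu\nu}=\tfrac12\partial_\mu\phi\cdot\partial_\nu\phi+\frac{U}{d-1}g_{\mu\nu},\qquad \mathcal L=\frac{2U}{d-1}.
\end{equation}
Then (a) holds with $w=-U/(d(d-1))$ whenever $-d(d-1)\leq U\leq0$ on the solution.

\medskip\noindent\emph{(b) Falloff.} In the domain of dependence of $B$, the metric at small $z$ is
\begin{equation}\label{FG}
ds^2=\frac1{z^2}\left[dz^2-(1+a)\,dt^2+2N_i\,dt\,dx^i+\gamma_{ij}\,dx^idx^j\right],
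\end{equation}
and $B$ is a graph $t=t_B(z,x)$, with
\begin{equation}\label{falloff}
a,\ N_i,\ \ln\det\gamma=O(z^d),\qquad \gamma_{ij}-\delta_{ij}=O(z^{d-1}),\qquad t_B=O(z^{d+1}).
\end{equation}
These bounds may be differentiated once, and twice for $t_B$, losing one power of $z$ each time. This includes the standard expansion with a flat boundary metric and an arbitrary stress tensor, for a maximal slice anchored at $t=0$. It is slightly more general, because the traceless part of $\gamma_{ij}$ may fall off one power more slowly.

\medskip\noindent\emph{(c) The action is defined.} The boundary of $W$ consists of $F$, $P$ and possibly singularities. Almost every generator ends in one of the three ways described above, and the integrals in \eqref{S} converge. Any caps contract towards the singularity, so $K\geq0$.

\section{Volume of the Wheeler-de Witt patch}
\label{volume}

We first bound the bulk term by following the timelike geodesics normal to $B$. This is the method of Lorentzian volume comparison \cite{TG}, and the same focusing was used in \cite{Couch} to bound proper times in the patch. Applied directly, it gives an inequality between divergent quantities whose leading terms do not match. To reach the finite parts, we must keep track of when each geodesic leaves $W$.

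Let $W^+$ be the part of $W$ to the future of $B$. Each interior point of $W^+$ lies on a geodesic which maximizes proper time from $B_\epsilon$. This geodesic is normal to $B_\epsilon$ and has no earlier focal point (\cite{Wald}, theorems 9.4.3 and 9.4.5). For $x\in B_\epsilon$, let $T(x)$ be the proper time for which the normal geodesic from $x$ stays in $W$ without reaching a focal point. Let $J(\tau,x)$ be the volume element of the congruence, with $J(0,x)=1$. Since the geodesics cover $W^+$ and $w\geq0$,
\begin{equation}\label{cover}
\int_{W^+}w\leq\int_{B_\epsilon}dV\int_0^{T}wJ\,d\tau .
\end{equation}
Cutting off singularities only reduces the left-hand side.

The expansion $\vartheta=\partial_\tau\ln J$ vanishes at $\tau=0$, because $B$ is maximal. The Raychaudhuri equation and (a) give
\begin{equation}\label{ray}
\partial_\tau\vartheta\leq-\frac{\vartheta^2}{d}-d\,w\leq-w\Big(d+\frac{\vartheta^2}d\Big).
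\end{equation}
Set $s(\tau)=\int_0^\tau w\,d\tau'\leq\tau$. Integrating \eqref{ray} gives $\arctan(\vartheta/d)\leq-s$. Hence $s<\pi/2$ and $\vartheta\leq-d\tan s\leq-d\,w\tan s$. A second integration gives $J\leq\cos^ds$. Therefore
\begin{equation}\label{line}
\int_0^TwJ\,d\tau\leq b_d-q(T),\qquad b_d=\int_0^{\pi/2}\cos^ds\,ds,\qquad q(T)=\int_{\min(T,\pi/2)}^{\pi/2}\cos^ds\,ds .
\end{equation}

In Poincar\'e AdS, \eqref{cover} and \eqref{line} are equalities. The geodesic starting at $z_0$ is $z=z_0/\cos\tau$, $t=z_0\tan\tau$, and it leaves the patch at
\begin{equation}\label{T0}
T_0=\frac\pi2-2\arctan\frac{\epsilon}{z_0}.
\end{equation}
It follows that the integral of $q(T_0)$ over the slice is $b_dV_0-\frac12\mathrm{Vol}(W_0)$. This integral is concentrated near the cutoff, and in the appendix we show that in any spacetime obeying (b),
\begin{equation}\label{tail}
\int_{B_\epsilon}q(T)\,dV\geq b_dV_0-\tfrac12\mathrm{Vol}(W_0)-o(1)
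\end{equation}
as $\epsilon\to0$. We combine \eqref{cover}, \eqref{line} and \eqref{tail}, and add the same estimate for the past half of the patch. The result is
\begin{equation}\label{volbound}
\int_Ww\;\leq\;\mathrm{Vol}(W_0)+2b_d\,\Delta V+o(1).
\end{equation}
In vacuum this reads $\Delta\mathrm{Vol}(W)\leq2b_d\,\Delta V$, so it also bounds the spacetime volume proposal of \cite{CFN} in terms of CV.

\section{Bound on the action}
\label{action}

We now turn to the boundary terms. Along a null generator,
\begin{equation}\label{nullray}
\partial_\lambda\theta=\frac{\theta^2}{d-1}+\sigma^2+R_{kk},
\end{equation}
where $\sigma^2=\sigma_{\mu\nu}\sigma^{\mu\nu}$ is the squared shear. At $\Sigma$ we may take $k_{F,P}=z\partial_z\pm n_\Sigma$, where $n_\Sigma$ is the future unit normal to $\Sigma$ within the surface $z=\epsilon$. Then $k_F\cdot k_P=2$, so the joint term at $\Sigma$ vanishes. Apart from terms multiplied by $N_i$ or derivatives of $t_B$, the metric $\gamma_{ij}$ enters the area and convergences of $\Sigma$ only through its determinant. So (b) gives
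\begin{equation}\label{Sigma}
A_\Sigma=A_0\big(1+O(\epsilon^d)\big),\qquad \theta|_\Sigma=d-1+O(\epsilon^d).
\end{equation}
By \eqref{nullray}, $\theta$ stays positive along every generator.

Since $\theta\,dS=-\partial_\lambda dS$, we can integrate the counterterm by parts along each generator. Using \eqref{nullray},
\begin{equation}\label{parts}
\int\theta\ln(\lct\theta)\,dS\,d\lambda=\left[\Big(\ln(\lct\theta)+\frac1{d-1}\Big)dS\right]^{\Sigma}_{\text{end}}+\int\frac{\sigma^2+R_{kk}}{\theta}\,dS\,d\lambda .
\end{equation}
At a caustic, $dS$ vanishes as a positive power of the affine distance while $\theta$ has a simple pole, so the endpoint contributes nothing. At a crease or cap, the endpoint combines with the corresponding joint term in \eqref{S}. The sum of these contributions is
\begin{equation}\label{Send}
\Se=-2\int_{\text{ends}}\Big(\ln(\lct H)+\frac1{d-1}\Big)dS ,\qquad
H=\begin{cases}\sqrt{2\theta_1\theta_2/|k_1\cdot k_2|}&\text{at a crease,}\\[2pt] \theta/|k\cdot n|&\text{at a cap.}\end{cases}
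\end{equation}
Here a crease is counted twice, once for each sheet. Note that $H$ does not depend on the normalization of the generators. By \eqref{Sigma}, the contributions of \eqref{parts} at $\Sigma$ from $F$ and $P$ add up to $S_0+4A_0/(d-1)+O(\epsilon)$. Since $4A_0/(d-1)=2d\,\mathrm{Vol}(W_0)$, we obtain
\begin{equation}\label{identity}
\Delta S=\int_W\mathcal L+2d\,\mathrm{Vol}(W_0)+\Sf+\Se+O(\epsilon),
\end{equation}
where
\begin{equation}\label{Sfoc}
\Sf=2\int_{F\cup P}\frac{\sigma^2+R_{kk}}{\theta}\,dS\,d\lambda+2\int_{\text{caps}}K\;\geq\;0 .
\end{equation}

Now use $\mathcal L\geq-2d\,w$ and \eqref{volbound}. The divergent terms cancel, leaving
\begin{equation}\label{strong}
\Delta S+4d\,b_d\,\Delta V\geq\Sf+\Se-o(1).
\end{equation}
The error term depends only on the geometry near the boundary. In particular, it does not depend on where the caps are placed. We have $d\,b_d=2(d-1)\kappa_d$, so by \eqref{norm} the left-hand side is $\pi(\Delta\CA+\kappa_d\Delta\CV)$. Dropping $\Sf$ proves \eqref{main}, up to terms which vanish with the cutoff.

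The term $\Se$ cannot be left out in general. Let $\Ae=\int_{\text{ends}}dS$. From \eqref{identity},
\begin{equation}
\frac{\partial\,\Delta\CA}{\partial\ln\lct}=-\frac2\pi\Ae .
\end{equation}
If $\Ae>0$, we can give $\Delta\CA$ any value by changing $\lct$, so no bound independent of $\lct$ is possible. If $\Ae=0$, then $\Delta\CA$ is unambiguous, $\Se=0$, and
\begin{equation}\label{clean}
\Delta\CA\geq-\kappa_d\,\Delta\CV .
\end{equation}
This form also holds in the presence of joints, provided $\lct H\leq e^{-1/(d-1)}$ on them.

We can also see which vacuum solutions can saturate \eqref{main}. With $w=1$, the step \eqref{line} discards $\int_{B_\epsilon}dV\int_0^T(\cos^d\tau-J)\,d\tau$. This is non-negative and can only grow as $\epsilon$ decreases, so saturation requires $J=\cos^d\tau$ near $B$. The Raychaudhuri equation then forces the normal congruence to be shear-free. Near $B$ the metric must therefore be
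\begin{equation}\label{FRW}
ds^2=-d\tau^2+\cos^2\tau\;ds^2_B ,
\end{equation}
which solves the vacuum equations exactly when $B$ is an Einstein manifold, $R_{ij}=-(d-1)g_{ij}$. For $d=2$ every time-symmetric vacuum solution has this form. The result of \cite{Fu} is $\Delta\CA=-\frac\pi4\Delta\CV$ in our normalization, and indeed $\kappa_2=\pi/4$. We give examples for $d\geq3$ in section \ref{sat}.

\section{Homogeneous bubbles}
\label{bubbles}

We now consider solutions of \eqref{scalars} which obey (b) and are invariant under translations of the torus, with metric
\begin{equation}\label{hom}
ds^2=e^{2\omega(\eta,\xi)}(-d\eta^2+d\xi^2)+G_{ij}(\eta,\xi)\,dx^idx^j
\end{equation}
and scalars $\phi(\eta,\xi)$. We take $B$ and $\Sigma$ to be invariant as well. The area of a torus is $A=\V\sqrt{\det G}$. We call the solution a bubble if one circle $\chi$, of period $\Delta\chi$, closes off smoothly at $\xi=0$, and $B$ extends from there to the boundary. The soliton is a static example. In general these spacetimes contain gravitational and scalar waves of finite amplitude.

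\subsection{Action}

Suppose first that the patch contains no singularity. It is then the triangle $0\leq\xi\leq\xi_\Sigma-|\eta|$, with the torus fibred over it. All the generators end on caustics at the bubble, so $\Se=0$.

As in the derivation of Smarr relations, the symmetry makes the Lagrangian a total derivative. For the metric \eqref{hom} we have $G^{ij}R_{ij}=-\Box_2A/A$, where $\Box_2=e^{-2\omega}(\partial_\xi^2-\partial_\eta^2)$. By \eqref{scalars} this trace equals $U$, so
\begin{equation}\label{total}
\int_W\mathcal L=-\frac2{d-1}\int(\partial_\xi^2-\partial_\eta^2)A\;d\eta\,d\xi=-\frac2{d-1}\Big(2A_\Sigma-\int_{\xi=0}\partial_\xi A\,d\eta\Big).
\end{equation}
Each null side has contributed the change in $A$ along it. Smoothness at the bubble says that $e^{-\omega}\partial_\xi A$ is $2\pi$ times the volume of the remaining $(d-2)$-torus. The last integral is therefore $2\pi\Vb$, where $\Vb$ is the proper $(d-1)$-dimensional worldvolume of the bubble inside $W$. Substituting in \eqref{identity},
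\begin{equation}\label{positive}
\Delta\CA=\frac{4}{d-1}\Vb+\frac2\pi\int_{F\cup P}\frac{\sigma^2+R_{kk}}{\theta}\,dS\,d\lambda\;>\;0 .
\end{equation}
The inequality stays strict as $\epsilon\to0$, since $\Vb$ grows with the patch. We have not restricted the potential here: \eqref{identity} only needs $R_{kk}\geq0$, which follows from \eqref{scalars} for any $U$.

The calculation extends to patches with singularities, cut off by invariant caps. The bracket in \eqref{total} gains $\int_{\text{caps}}K_\parallel-\Ae$, where $K_\parallel$ is the part of $K$ along the torus. If $\Ae$ and $\Se$ tend to zero as the caps are removed, the only change in \eqref{positive} is an extra term
\begin{equation}\label{capterm}
\frac2\pi\int_{\text{caps}}\Big(K-\frac{K_\parallel}{d-1}\Big).
\end{equation}
So positivity persists if $K_\parallel\leq(d-1)K$. For $d\geq3$ this holds at a Kasner singularity, where $K_\parallel/K\to1-p_\xi$ and the exponent along $\xi$ obeys $p_\xi>-1$.

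As a check, take the two-sided planar black hole at $t=0$, with $d\geq3$ and horizon radius $r_h$. It has no bubble and no shear, so only \eqref{capterm} contributes. Each of the two singularities is cut in an interval $\Delta t=\frac{2\pi}{d\,r_h}\cot\frac\pi d$. On it $\int K=\frac d2\V r_h^d\Delta t$ and $\int K_\parallel=(d-1)\V r_h^d\Delta t$. Thus $\Delta\CA$ is $\frac{d-2}{\pi d}\cot\frac\pi d$ times the entropy $4\pi\V r_h^{d-1}$, in agreement with \cite{Chapman}.

\subsection{Volume}

The sign of $\Delta\CV$ follows from the monotonicity of the Hawking mass \cite{Geroch}, which was applied to complexity in \cite{EF}. Here we integrate it inwards from the boundary. Assume $U\geq-d(d-1)$. Let $\rho$ be the proper distance from the bubble along $B$, and define $h=\partial_\rho\ln A$. The scalar curvature of $B$ is at most $-2\partial_\rho h-\frac d{d-1}h^2$, since the shear of the tori contributes negatively. On a maximal slice, the Hamiltonian constraint says that it is at least $-d(d-1)$. Define $\hat r$ and $\mu$ by
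\begin{equation}
A=\V\hat r^{\,d-1},\qquad \frac{h^2}{(d-1)^2}=1+\frac\mu{\hat r^d}.
\end{equation}
Then, wherever $h>0$,
\begin{equation}
\partial_\rho\mu=\frac{\hat r^dh}{(d-1)^2}\Big[2\partial_\rho h+\frac d{d-1}h^2-d(d-1)\Big]\leq0 .
\end{equation}
The limit of $\mu$ at the boundary gives the energy, $E=-(d-1)\V\mu_\infty$. For the standard falloff this is the integral of the boundary energy density.

Suppose $E\leq0$. Moving inwards from the boundary we have $\mu\geq\mu_\infty\geq0$, which keeps $h\geq d-1$. So $h$ never changes sign, $\hat r$ is a good coordinate all the way to the bubble, and
\begin{equation}
\Delta V=-\V\int_0^\infty\hat r^{\,d-2}\Big[1-\big(1+\mu/\hat r^d\big)^{-1/2}\Big]d\hat r\;<\;0 .
\end{equation}
The inequality is strict even for $E=0$, because $h$ diverges at the bubble. Replacing $\mu$ by $\mu_\infty$ and evaluating the integral gives
\begin{equation}\label{energy}
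\Delta\CV\leq-\frac{4\V}{\pi}\,\beta\Big(\frac1d,\frac32-\frac1d\Big)\left(\frac{|E|}{(d-1)\V}\right)^{\frac{d-1}d},
\end{equation}
where $\beta$ is the Euler beta function.

Together with \eqref{positive}, this shows that $\Delta\CV<0<\Delta\CA$ for every homogeneous bubble with $E\leq0$ and a nonsingular patch. If $E<0$ and (a) holds, \eqref{energy} and \eqref{clean} keep both quantities away from zero by amounts fixed by the conserved energy.

\subsection{Solitons}

The AdS soliton is
\begin{equation}\label{soliton}
ds^2=r^2\left[-dt^2+f\,d\chi^2+d\vec x^2\right]+\frac{dr^2}{r^2f},\qquad f=1-y,\qquad y=\frac{r_+^d}{r^d},
\end{equation}
with $\Delta\chi=4\pi/(d\,r_+)$ and $d-2$ coordinates $\vec x$. Whenever $G_{ij}$ is proportional to $e^{2\psi}d\chi^2+d\vec x^2$, the null shear is $\sigma^2=\frac{d-2}{d-1}(\partial_\lambda\psi)^2$. For a time-symmetric vacuum solution without caps, this gives
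\begin{equation}\label{shear}
\Sf=\frac{4(d-2)}{d-1}\int_0^{A_\Sigma}u^2\,dA,\qquad u=\frac{d\psi}{d\ln A}\ \text{ along }F.
\end{equation}
For the soliton, $\psi=\frac12\ln f$ and $A=\V r^{d-1}\sqrt f$, so
\begin{equation}
u=\frac{y\,d}{2(d-1)-(d-2)y},\qquad u\,dA=\frac12\V r_+^{d-1}\frac{y^{1/d-1}}{\sqrt{1-y}}\,|dy| .
\end{equation}
As $\epsilon\to0$, the null boundaries reach the bubble at $|t|=\beta(\frac1d,\frac12)/(d\,r_+)$. Hence $2\pi\Vb=\V r_+^{d-1}\beta(\frac1d,\frac12)$, and \eqref{positive} becomes
\begin{equation}\label{solS}
\Delta S=2\V r_+^{d-1}\int_0^1\frac{y^{1/d-1}}{\sqrt{1-y}}\;\frac{2+(d-2)y}{2(d-1)-(d-2)y}\,dy .
\end{equation}
In \cite{RR} this quantity is written as $4\V r_+^{d-1}\ln(d-1)\,I_0$. For $d\geq3$, Euler's integral for the hypergeometric function gives
\begin{equation}
I_0=\frac{\beta(\frac1d,\frac12)}{2\ln(d-1)}\left[\frac d{d-1}\;{}_2F_1\Big(1,\frac1d;\frac12+\frac1d;\frac{d-2}{2d-2}\Big)-1\right].
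\end{equation}
For $d=4$ the series sums to $I_0\approx1.266$, which agrees with the value $1.27$ quoted there. Since $\Delta\CV=-8\V r_+^{d-1}/\pi$, the ratio $\Delta\CA/|\Delta\CV|$ is then about $0.70$, compared with the lower bound $\kappa_4=\pi/8$. For $d=2$, \eqref{solS} gives the ratio $\pi/4$, so the soliton saturates \eqref{clean}.

The magnetized solitons studied in \cite{YF} have the metric \eqref{soliton} with $f=1-m/r^d-Q^2/r^{2d-2}$, and a Maxwell field along $dr\wedge d\chi$. They are ground states when $m\geq0$. For $d\geq3$, the Einstein equation along any $\vec x$ direction gives $\mathcal L=2R^x{}_x=-2\nabla^2\ln r$. As $\ln r$ is smooth at the bubble, only $F$ and $P$ contribute to its integral, and
\begin{equation}
\int_W\mathcal L=-4\int A\,d\ln r=-\frac4{d-1}\int_0^{A_\Sigma}(1-u)\,dA .
\end{equation}
Then \eqref{identity} gives $\Delta S=\frac4{d-1}\int u\,dA+\Sf$. For $m\geq0$ we have $f'>0$, so $u>0$ and $\Delta\CA>0$. The optional Maxwell boundary term of \cite{YF} adds $\frac\nu2\int_WF_{\mu\rho}F^{\mu\rho}$ to the action, which preserves this sign for $\nu\geq0$.

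\subsection{Saturating the bound}
\label{sat}

For $d\geq3$, take \eqref{FRW} with $B$ the Euclidean AdS soliton in $d$ dimensions,
\begin{equation}\label{extremal}
ds_B^2=\frac{d\zeta^2+\gamma_{ij}dx^idx^j}{\zeta^2},\qquad
\gamma_{ij}dx^idx^j=(1+Y)^{\frac4{d-1}}\left[\Big(\frac{1-Y}{1+Y}\Big)^2d\chi^2+d\vec x^2\right].
\end{equation}
Here $Y=\frac14(r_0\zeta)^{d-1}\leq1$ and $\Delta\chi=4\pi/((d-1)r_0)$. This metric is Einstein, so we obtain a vacuum bubble, in which $B$ is maximal by time symmetry. In the coordinates $z=\zeta/\cos\tau$, $t=\zeta\tan\tau$, the spacetime takes the form \eqref{FG} with $a=N_i=0$ and $\zeta^2=z^2-t^2$. Since $\sqrt{\det\gamma}=1-Y^2$, it obeys (b). The volume of the slice gives
\begin{equation}
\Delta V=-\frac{\V r_0^{d-1}}{2(d-1)},\qquad \Delta\CV=-\frac4\pi\V r_0^{d-1}.
\end{equation}

The patch is $|t|\leq z-\epsilon$, which is nonsingular. As $\epsilon\to0$, it contains the bubble for all $|\tau|<\pi/2$, so
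\begin{equation}
\Vb\to\frac{\V r_0^{d-2}}{\Delta\chi}\int_{-\pi/2}^{\pi/2}\cos^{d-2}\tau\,d\tau=\frac{(d-1)\kappa_d}{\pi}\V r_0^{d-1}.
\end{equation}
It remains to estimate \eqref{shear}. On $F$ we have
\begin{equation}
z=\frac{\zeta^2+\epsilon^2}{2\epsilon},\qquad A=\V z^{1-d}(1-Y^2),\qquad \psi=\ln\frac{1-Y}{1+Y}.
\end{equation}
For $\zeta\geq\epsilon$ we have $d\ln z/d\ln\zeta\geq1$. This gives $-d\ln A/dY\geq1/(Y(1-Y^2))$, and hence $0<u\leq2Y$. Using $z\geq\zeta^2/2\epsilon$,
\begin{equation}
\int u^2\,dA=\int uA\,|d\psi|\leq4\V\int Yz^{1-d}\,dY=O\big(\epsilon^{d-1}|\ln\epsilon|\big).
\end{equation}
The focusing term therefore vanishes in the limit, and \eqref{positive} gives
\begin{equation}
\Delta\CA=\frac{4\kappa_d}{\pi}\V r_0^{d-1}=-\kappa_d\,\Delta\CV .
\end{equation}
As $\Delta\CV<0$ and $\Se=0$, the inequality \eqref{main} would be false with any larger coefficient.

\section{Discussion}
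\label{disc}

We have shown that the action and volume complexities of formation on a torus obey the inequality \eqref{main}. Two focusing effects are responsible. Timelike focusing ensures that a smaller maximal slice has a smaller Wheeler-de Witt patch, which raises the bulk action. Null focusing ensures that the boundary terms cannot undo this, except through the interior joints. The opposite signs found for the soliton in \cite{RR} are therefore forced by the Einstein equations. They extend to every nonsingular homogeneous bubble of non-positive energy, so a field theory definition of complexity can reproduce at most one of the two proposals in any of these states.

Our results have some limitations. We assume that the maximal slice exists and that the patch is regular enough for its action to be defined. Generic inhomogeneous states are expected to have creases, and for these the bound includes $\Se$. The energy condition excludes scalars whose potential falls below its AdS value, although \eqref{positive} still applies to them when (b) holds. Finally, the saturating solutions for $d\geq3$ use the slower falloff allowed in \eqref{falloff}. The inequality holds for the standard falloff, but we have not shown that $\kappa_d$ remains optimal in that smaller class when $d\geq3$.

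It would be interesting to know whether \eqref{positive} has an analogue for inhomogeneous bubbles. Some restriction on the topology is needed, since the wormholes of \cite{Fu} have negative $\Delta\CA$. It would also be interesting to find two cost functions in a lattice model, such as the free fermions of \cite{RR}, which obey an inequality like \eqref{clean}.

\section*{Appendix: Geodesics near the boundary}

Here we prove \eqref{tail}. The letter $C$ denotes constants which depend only on the bounds in (b). Fix $p$ with
\begin{equation}\label{p}
\frac{d+2}{2d+2}<p<\frac{d+1}{2d}.
\end{equation}
Since $q\geq0$, it is enough to consider the geodesics which start at $z=z_0$ with $\epsilon\leq z_0\leq\epsilon^p$. We follow one of them while it stays in $W$. We parametrize it by $t$, measured from its starting point, and write $Z=\sqrt{z_0^2+t^2}$. The estimates below hold as long as $Z$ is below a small fixed constant, and we will see that this is always the case.

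Let $\bar g=z^2g$ and $v=(1,\dot z,\dot x^i)$, where a dot denotes $d/dt$. The components of $v$ are bounded because the curve is timelike. Initially $\dot z$ and $\dot x^i$ are $O(z_0^d)$. In the geodesic equation, every derivative of $\gamma_{ij}$ is multiplied by at least one $\dot x^i$, so
\begin{equation}
\ddot z=-\frac{\bar g(v,v)}z+O\big(z^{d-1}+z^{d-2}|\dot x|\big),\qquad \ddot x^i=O\big(z^{d-1}+z^{d-2}|\dot x|\big).
\end{equation}
As long as $Z/2\leq z\leq2Z$, Gronwall's inequality gives $\dot x^i=O(Z^d)$. Then $-\bar g(v,v)=1-\dot z^2+O(Z^d)$, and the first equation says that the second derivative of $z^2$ is $2+O(Z^d)$. Integrating,
\begin{equation}\label{traj}
z\dot z=t+O(Z^{d+1}),\qquad z^2=Z^2+O(Z^{d+2}).
\end{equation}
For small $Z$ this improves on $Z/2\leq z\leq2Z$, so by continuity that condition never fails. The proper time obeys
\begin{equation}
\dot\tau^2=\frac{z^2-(z\dot z)^2+O(Z^{d+2})}{z^4}=\frac{z_0^2+O(Z^{d+2})}{Z^4}.
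\end{equation}
Thus $\dot\tau\leq z_0/Z^2+CZ^d/z_0$, and
\begin{equation}\label{tau}
\tau\leq\arctan\frac t{z_0}+\frac{CZ^{d+1}}{z_0}=\frac\pi2-2\arctan\frac{Z-t}{z_0}+\frac{CZ^{d+1}}{z_0}.
\end{equation}

Next we use the fact that the geodesic is in $W$. From any of its points, follow the past-directed null curve at fixed $x^i$ towards smaller $z$. Along this curve $dt/dz=1+O(z^d)$, and it must meet $B_\epsilon$. Hence $t\leq z-\epsilon+Cz^{d+1}$, and by \eqref{traj},
\begin{equation}\label{exit}
Z-t\geq\epsilon-CZ^{d+1}.
\end{equation}
It follows that $Z$ never reaches $Z_1=2z_0^2/\epsilon$. At that value we would have $Z-t=z_0^2/(Z+t)\leq\epsilon/2$, whereas $Z_1^{d+1}=o(\epsilon)$ by the lower bound in \eqref{p}. In particular $Z$ stays small, as promised. Inserting \eqref{exit} in \eqref{tau} and comparing with \eqref{T0},
\begin{equation}
T\leq T_0+\frac{CZ_1^{d+1}}{z_0}.
\end{equation}
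The function $q$ is non-increasing, and beyond $T_0$ its slope is bounded in magnitude by $\cos^dT_0\leq(2\epsilon/z_0)^d$. Therefore
\begin{equation}\label{qbound}
q(T)\geq q(T_0)-\frac{Cz_0^{d+1}}{\epsilon}.
\end{equation}

We integrate \eqref{qbound} over $\epsilon\leq z_0\leq\epsilon^p$, using $dV=z_0^{-d}\big(1+O(z_0^d)\big)dz_0\,d^{d-1}x$. The last term contributes $O(\epsilon^{2p-1})$, and the correction to the measure contributes $O(\epsilon^p)$. Since $q(T_0)\leq(2\epsilon/z_0)^{d+1}$, extending the remaining integral to $z_0=\infty$ costs $O(\epsilon^{d+1-2pd})$. All three errors tend to zero by \eqref{p}. What is left is the integral of $q(T_0)$ in Poincar\'e AdS, which proves \eqref{tail}.

\end{document}
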